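# A Short Proof of the General Sum Capacity Lower Bound for CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we give a short proof of the lower bound of Alishahi, Dashmiz, Pad, Marvasti, Shafinia and Mansouri on the sum capacity of synchronous CDMA. The bound covers arbitrary real or complex input and signature alphabets and arbitrary i.i.d. additive noise. Our proof is one application of Jensen's inequality followed by a change of measure. It needs no noise density, no differential entropy and no discreteness of the inputs, so the noiseless bound is a direct special case. As in the original proof, the power constraint is averaged over the random signature matrix. We also consider the stricter constraint on each individual matrix. Under that constraint the bound holds unchanged for signature symbols of constant modulus and holds with an explicit loss in general. A counterexample shows that the loss cannot always be removed.

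## I. INTRODUCTION

In Code Division Multiple Access (CDMA), $n$ users share $m$ chips by means of a signature matrix. For Gaussian inputs and noise, the sum capacity is given by a determinant [1]. For other inputs, large-system formulas are available [2], [3], but for finite $m$ and $n$ one generally relies on bounds.

In [4], Alishahi, Marvasti, Aref and Pad obtained a family of lower bounds for binary inputs and signatures, indexed by an auxiliary function $q$. In [5], the family was extended to arbitrary alphabets. This extension, Theorem 21, is the main theorem of [5], and the lower bounds for particular systems in that paper are special cases of it. A journal treatment appeared in [6]; our statement and equation numbers refer to [5]. The derivation was adapted to fading channels in [7], and the bounds were applied to asynchronous systems in [8]. The proofs in [4], [5] and [7] all proceed by a calculation with ratios of noise densities.

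In the present paper, we replace that calculation by a comparison of two residuals. If the receiver subtracts the signal of the true input, only the noise remains. If it subtracts the signal of an independent input, the noise plus an interference term remains. The two terms of the bound are expectations of one test function at these two residuals.

The inequality behind this comparison is the easy half of the Donsker–Varadhan formula [9], and we write out its standard one-line proof in place. Its use for bounding mutual information is well known [10], [11], and scoring an input by its residual is familiar from mismatched decoding [12]. The random matrix, the function $q$ and the factorization over rows come from [4], [5]. Our contribution is to recognize that these ingredients suffice, and to clarify the role of the power constraint.

The latter point affects the statement. Definition 1 of [5] imposes the power constraint on each matrix. Theorem 21, however, is set up and proved with the constraint averaged over a random matrix, as Section V and Appendix I of [5] point out. We prove the theorem in this averaged sense with no additional hypothesis. Under the literal per-matrix definition, the theorem is false in general (Example 3), and Corollary 1 gives a valid replacement.

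Section II fixes the model and reviews the earlier proof. Section III states the bound and two special cases. Section IV treats the per-matrix constraint, and Section V concludes. The proofs are in the appendices.

## II. PRELIMINARIES

Let $\mathcal I,\mathcal S\subseteq\mathbb C$ be the input and signature alphabets, finite or infinite. The channel is

$$Y=\mathbf HX+N,\qquad \mathbf H=\frac{r}{\sqrt m}\mathbf B,$$

where $X\in\mathcal I^n$, $\mathbf B\in\mathcal S^{m\times n}$ and $r>0$. The noise $N$ has i.i.d. real or complex entries of power $\sigma_f^2$. The receiver knows $\mathbf B$, and $\mathbf B$, $X$, $N$ are independent. Logarithms are to base 2.

### *A. Power Constraint*

At normalized signal-to-noise ratio $\eta$, the constraint is

$$\mathbb E\|\mathbf HX\|^2\le n\eta\sigma_f^2. \tag{1}$$

Suppose that the entries of $X$ are i.i.d. with law $p$ and those of $\mathbf B$ are i.i.d. with law $\pi$. Denote the means by $\mu_p,\mu_\pi$ and the variances by $\sigma_p^2,\sigma_\pi^2$. The scale factors allowed in [5, (57)] are those with

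$$r^2\left(\sigma_p^2+n|\mu_p|^2\right)\left(\sigma_\pi^2+|\mu_\pi|^2\right)\le\eta\sigma_f^2. \tag{2}$$

Let $\mathbf 1$ be the all-one vector and $\|\cdot\|_F$ the Frobenius norm. For each $\mathbf B$, the Cauchy–Schwarz inequality gives

$$\mathbb E_X\|\mathbf HX\|^2=\frac{r^2}{m}\left(\sigma_p^2\|\mathbf B\|_F^2+|\mu_p|^2\|\mathbf B\mathbf 1\|^2\right)\le\frac{r^2}{m}\left(\sigma_p^2+n|\mu_p|^2\right)\|\mathbf B\|_F^2. \tag{3}$$

Since $\mathbb E\|\mathbf B\|_F^2=mn(\sigma_\pi^2+|\mu_\pi|^2)$, condition (2) implies (1) on average over $\mathbf B$.

### *B. Definition of the Sum Capacity*

*Definition 1 (Mutual Information):*
Let $X'$ be a copy of $X$, independent of $(\mathbf B,X,N)$. Let $P$ and $P'$ be the laws of $(\mathbf B,X,Y)$ and $(\mathbf B,X',Y)$. As usual,

$$\mathbb I(X;Y|\mathbf B)=\mathbb E\log\Lambda(\mathbf B,X,Y),\qquad \Lambda=\frac{dP}{dP'},$$

with the value $+\infty$ if the density $\Lambda$ does not exist. This is the average over $\mathbf B$ of the mutual information for a fixed matrix.

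*Definition 2 (The Two Sum Capacities):*
Let $\overline C(m,n,\mathcal I,\mathcal S,\eta)$ be the supremum of $\mathbb I(X;Y|\mathbf B)$ over scale factors, independent user inputs and random matrices $\mathbf B$ for which (1) holds. Let $C(m,n,\mathcal I,\mathcal S,\eta)$ be the same supremum restricted to deterministic matrices.

### *C. Summary of the Proof in [5]*

The proof in [5, Appendix I] writes the mutual information as $h(Y)-h(N)$ and expands the output density as a sum over inputs. It applies Jensen's inequality, inserts $q$, and applies Jensen's inequality again. It then factors a ratio of noise densities and removes the densities by a change of variable. As written, it requires discrete inputs and a noise density with finite entropy. The noiseless case has a separate proof [5, Appendix E].

## III. SUM CAPACITY LOWER BOUND FOR GENERAL INPUTS, MATRICES AND NOISE

### *A. Capacity Lower Bound*

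Let $b$ be a vector of $n$ i.i.d. entries of law $\pi$. Let $\tilde X$ be the difference of two independent input vectors with i.i.d. entries of law $p$. Take $b$, $\tilde X$ and $N_1$ to be independent, and put

$$L=-m\,\mathbb E\,q(N_1)-\log\mathbb E_{\tilde X}\left[\left(\mathbb E_{b,N_1}\,2^{-q\left(N_1-\frac{r\,b^T\tilde X}{\sqrt m}\right)}\right)^m\right]. \tag{4}$$

Here $q:\mathbb C\to(-\infty,+\infty]$ is any Borel function for which (4) is defined; infinite values of $L$ are allowed.

*Theorem 1 (General Lower Bound, [5, Theorem 21]):*
If $X$ and $\mathbf B$ have i.i.d. entries of laws $p$ and $\pi$, then for every $r>0$, every noise law and every $q$,

$$\mathbb I(X;Y|\mathbf B)\ge L. \tag{5}$$

Consequently, with $r$ subject to (2),

$$\overline C(m,n,\mathcal I,\mathcal S,\eta)\ge\sup_{\pi,p}\,\sup_q L. \tag{6}$$

The proof is given in Appendix A.

### *B. Examples*

*Example 1 (The Noiseless Case, [5, Theorem 17]):*
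Let $N=0$, and take $q(0)=0$ and $q=+\infty$ elsewhere. There is no power constraint in this case, and a supremum over matrices is at least an average. Hence (5) gives

$$C(m,n,\mathcal I,\mathcal S)\ge\sup_{\pi,p}\left\{-\log\mathbb E_{\tilde X}\left[\mathbb P_b\left(b^T\tilde X=0\right)^m\right]\right\}.$$

*Example 2 (Gaussian Noise, [5, Corollary 5]):*
Let $N_1$ have independent standard Gaussian real and imaginary parts, and take $q(z)=\frac\gamma2|z|^2\log e$ with $\gamma\ge0$. Then $\mathbb E\,q(N_1)=\gamma\log e$ and

$$\mathbb E\,2^{-q(N_1-t)}=\frac{1}{1+\gamma}\,e^{-\frac{\gamma|t|^2}{2(1+\gamma)}}.$$

Therefore,

$$L=-m\left(\gamma\log e-\log(1+\gamma)\right)-\log\mathbb E_{\tilde X}\left[\left(\mathbb E_b\,e^{-\frac{\gamma r^2|b^T\tilde X|^2}{2(1+\gamma)m}}\right)^m\right].$$

## IV. RESULTS FOR THE PER-MATRIX POWER CONSTRAINT

This section is not needed for Theorem 1. It concerns the passage from $\overline C$ to $C$.

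### *A. Capacity Lower Bound*

*Corollary 1 (Lower Bound for a Deterministic Matrix):*
Assume (2), and let $\theta$ be the probability that the random matrix $\mathbf B$ satisfies $\mathbb E_X\|\mathbf HX\|^2\le n\eta\sigma_f^2$. Then $\theta>0$ and

$$C(m,n,\mathcal I,\mathcal S,\eta)\ge L-\log\frac1\theta. \tag{7}$$

Moreover:

1. If $\pi$ is supported on symbols of one modulus, then $\theta=1$, so $C\ge L$.
2. If $\pi$ is fixed and has a finite fourth moment, then $\log(1/\theta)\le1+o(1)$ as $mn\to\infty$, uniformly in $p$, $r$, $q$ and the noise law.

The proof is given in Appendix B.

The first case includes binary antipodal signatures and all alphabets on the unit circle. In the second case, the total loss is asymptotically at most one bit, so limits per user are unaffected.

*Remark 1:* Conditioning on the power constraint was proposed in [5, (120)–(121)]. For a finite input alphabet, that argument loses $\frac{1-\theta}{\theta}(n\log|\mathcal I|-L)$ from $L$. Since $\log\frac1\theta\le\frac{1-\theta}{\theta}\log e$, the bound (7) is at least as strong whenever $n\log|\mathcal I|-L\ge\log e$. It also applies to infinite input alphabets.

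### *B. A Counterexample*

*Example 3 ($\overline C$ Cannot Be Replaced by $C$ in (6)):*
Let $m=n=1$, $\mathcal I=\{\pm1\}$ and $\mathcal S=\{0,1\}$. Let the noise be real with density

$$f(x)=\begin{cases}2/7, & |x|\le7/8,\\ 2, & 7/8<|x|<1,\\ 0, & |x|\ge1,\end{cases}$$

and choose $\eta$ so that $\eta\sigma_f^2=55/56$. Then

$$C(1,1,\mathcal I,\mathcal S,\eta)\le\frac{27}{28}<\log\frac{112}{57}\le\sup_{\pi,p}\,\sup_qL.$$

The proof is given in Appendix C.

## V. SUMMARY, CONCLUSION, AND FUTURE WORK

The general lower bound of [5] follows from Jensen's inequality, a change of measure and the independence of the chips. One argument covers discrete and continuous inputs, with or without noise. Under a per-matrix power constraint, the same argument loses at most $\log(1/\theta)$ bits, and some loss is unavoidable in general.

The noise in Example 3 is not Gaussian. We have not determined whether the Gaussian bound of Example 2 holds for $C$, without loss, for every signature alphabet.

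## APPENDIX

### *A. Proof of Theorem 1, General Lower Bound*

We may assume that $\mathbb I(X;Y|\mathbf B)<\infty$ and $\mathbb E\,q(N_1)<\infty$, since otherwise (5) is trivial. Put $w(z)=2^{-q(z_1)-\cdots-q(z_m)}$. As $Y-\mathbf HX=N$, we have

$$\begin{aligned}
-m\,\mathbb E\,q(N_1)-\mathbb I(X;Y|\mathbf B)
&=\mathbb E\log\frac{w(Y-\mathbf HX)}{\Lambda(\mathbf B,X,Y)}\\
&\le\log\mathbb E\,\frac{w(Y-\mathbf HX)}{\Lambda(\mathbf B,X,Y)}\\
&\le\log\mathbb E\,w(Y-\mathbf HX').
\end{aligned} \tag{8}$$

The first inequality is Jensen's. The second holds because $dP=\Lambda\,dP'$, so that $\int (g/\Lambda)\,dP=\int_{\Lambda>0}g\,dP'\le\int g\,dP'$ for every $g\ge0$.

Now $Y-\mathbf HX'=N-\mathbf H\tilde X$, where $\tilde X=X'-X$. Given $\tilde X$, the $m$ entries of this vector are independent copies of $N_1-r\,b^T\tilde X/\sqrt m$. Hence

$$\mathbb E\,w(Y-\mathbf HX')=\mathbb E_{\tilde X}\left[\left(\mathbb E_{b,N_1}\,2^{-q\left(N_1-\frac{r\,b^T\tilde X}{\sqrt m}\right)}\right)^m\right].$$

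Substituting in (8) gives (5). Since (2) implies (1), we also get (6). □

### *B. Proof of Corollary 1, Lower Bound for a Deterministic Matrix*

Let $\mathcal G$ be the event in the statement, so that $\mathbb P(\mathcal G)=\theta$. By (2) and (3),

$$\mathcal G\supseteq\left\{\|\mathbf B\|_F^2\le\mathbb E\|\mathbf B\|_F^2\right\}. \tag{9}$$

An integrable random variable is at most its mean with positive probability, so $\theta>0$.

Inequality (8) does not use the distribution of $\mathbf B$. We may therefore apply it with $\mathbf B$ conditioned on $\mathcal G$. The term $\mathbb E\,q(N_1)$ is unchanged, and since $w\ge0$,

$$\mathbb E\left[w(Y-\mathbf HX')\mid\mathcal G\right]\le\frac1\theta\,\mathbb E\,w(Y-\mathbf HX').$$

Thus the average mutual information over $\mathcal G$ is at least $L-\log(1/\theta)$. Every matrix in $\mathcal G$ satisfies the per-matrix constraint, so this average is at most $C$. This proves (7).

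If the symbols have one modulus, then $\|\mathbf B\|_F^2$ is constant and (9) gives $\theta=1$. Otherwise, under the fourth moment assumption, $\|\mathbf B\|_F^2$ is a sum of $mn$ i.i.d. terms with finite positive variance. By the central limit theorem, the probability of the right side of (9) tends to $1/2$. This probability depends only on $\pi$ and $mn$. □

### *C. Proof of Example 3, the Counterexample*

Take $p$ uniform, $\pi(1)=55/56$ and $r=1$, so that (2) holds. Let $q=0$ on $(-1,1)$ and $q=K$ elsewhere; then $\mathbb E\,q(N_1)=0$. With probability $57/112$ we have $b\tilde X=0$. Otherwise $b\tilde X=\pm2$, and $N_1-b\tilde X$ lies outside $(-1,1)$. Hence

$$L=-\log\left(\frac{57}{112}+\frac{55}{112}\,2^{-K}\right)\longrightarrow\log\frac{112}{57}\qquad(K\to\infty),$$

and

$$\log\frac{112}{57}=1-\log\frac{57}{56}\ge1-\frac{\log e}{56}>\frac{27}{28}.$$

On the other hand, a deterministic matrix satisfying (1) gives a channel $Y=aX+N$ with $0\le a\le\sqrt{55/56}\le1-1/112$, whatever the input law. The two output densities $f(y-a)$ and $f(y+a)$ are both positive on $(a-1,1-a)$, an interval of length $\ell=2-2a\ge1/56$. Put

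$$g(y)=\min\{f(y-a),f(y+a)\},\qquad\omega=\int g(y)\,dy.$$

If $\ell\le1/8$, then $g=2$ on this interval, so $\omega=2\ell\ge1/28$. If $\ell>1/8$, then $g\ge2/7$ on it, so again $\omega\ge1/28$.

Both output densities dominate $g$. The channel can therefore be realized with a coin $U$, independent of $X$, such that $\mathbb P(U=1)=\omega$ and, when $U=1$, the output has density $g/\omega$ regardless of $X$. It follows that, for every input law,

$$\mathbb I(X;Y)\le\mathbb I(X;Y|U)\le(1-\omega)\,\mathbb H(X)\le\frac{27}{28}.$$

□
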